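\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Kb}{\overline K}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\hh}{\widehat h}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bk}{\mathbf k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

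\title[Geometric Bogomolov conjecture and unlikely intersections]{Geometric Bogomolov conjecture and unlikely intersections for semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We strengthen the geometric Bogomolov theorem of Luo and Yu for semiabelian varieties over function fields of positive characteristic. Instead of points close to the origin, we consider points which, relative to their height, are close to the sum of a group of finite rank and a varying algebraic subgroup of given codimension. We describe the subvarieties on which such points can be Zariski dense. We also prove ``Mordell--Lang plus Bogomolov'' in characteristic $p$, the case left open by Liu. In contrast with characteristic zero, curves over finite fields give a new kind of exception.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main results}
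Let $k$ be an algebraically closed field, and let $K$ be the function field of a normal projective $k$-variety $\mathfrak B$ of positive dimension, polarized by an ample line bundle $\mathcal H$. Consider a semiabelian variety
$$0\to T=\Gm^t\to G\xrightarrow{\pi}A\to0$$
of dimension $g$ over $K$, with extension class $\eta\in A^\vee(K)^t$. Let $M$ be the boundary line bundle of the standard $(\mathbb P^1)^t$-bundle compactification $\overline G$, and let $N$ be symmetric and ample on $A$. We write $\hh$ for the canonical height attached to $L=M+\pi^*N$ in \cite{LY}.

A subvariety of $G_{\Kb}$ is \emph{constant} if it has the form $j(X_0\otimes\Kb)$, where $X_0$ is a subvariety of a semiabelian variety $G_0$ over $k$ and $j:G_0\otimes\Kb\to G_{\Kb}$ is a homomorphism with finite kernel. A subvariety $X$ is \emph{special} if its quotient by its connected stabilizer $\Stab_0(X)$ is a torsion translate of a constant subvariety. We say that $X$ \emph{has dense small points} if $\{x\in X(\Kb)\mid\hh(x)\le\epsilon\}$ is Zariski dense for every $\epsilon>0$.

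For abelian varieties, the geometric Bogomolov conjecture was settled by Xie--Yuan \cite{XY}, after work of Gubler \cite{Gu}, Yamaki \cite{Ya}, Gao--Habegger \cite{GH} and Cantat--Gao--Habegger--Xie \cite{CGHX}. Luo and Yu \cite[Theorem 1.1]{LY} proved it for every $G$:
\begin{center}
\textbf{(GBC)} \emph{$X$ has dense small points if and only if $X$ is special.}
\end{center}

This theorem has since been extended in two directions. Hultberg \cite{Hu} and Lin--Lu--Yap \cite{LLY} carried it to all globally valued fields and obtained uniform height gaps; see also \cite{HLY}. In characteristic zero, Liu \cite{Liu} replaced the origin by a group of finite rank. His method fails in characteristic $p$, and he leaves that case open.

Over $\overline\Q$ one also studies points near a varying algebraic subgroup, allowing an error proportional to the height; see Evertse \cite{Ev02}, R\'emond \cite{Re03,Re05}, Habegger \cite{Ha} and K\"uhne \cite{Ku}. In characteristic $p$, the results of this type known to us concern exact intersections. They include Hrushovski's Mordell--Lang theorem \cite{Hr} and Masser's conjecture on curves in tori \cite{Ma}, which is answered in \cite{Green}.

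\emph{From now on $k$ has characteristic $p>0$.} Let $\Gamma\subset G(\Kb)$ be the division group of a finitely generated group. Let $G^{[c]}$ be the union of the semiabelian subvarieties of codimension at least $c$. For a subvariety $X\subset G_{\Kb}$, put
$$X(\Gamma,c,\epsilon):=\bigl\{x\in X(\Kb)\ \big|\ x\in\Gamma+G^{[c]}+z\text{ for some $z$ with }\hh(z)\le\epsilon(1+\hh(x))\bigr\}.$$
For a semiabelian subvariety $H$, let $X/H$ be the closure of the image of $X$ in $G/H$, and put $\fib_X(H):=\dim X-\dim X/H$.

\begin{theo}\label{theo_main}
Suppose that $X(\Gamma,c,\epsilon)$ is Zariski dense in $X$ for every $\epsilon>0$. Then there is a semiabelian subvariety $H$ with
$$\fib_X(H)\ge c-\dim G/H$$
for which one of the following holds.
\begin{enumerate}
\item[\textnormal{(i)}] $\fib_X(H)>0$.
\item[\textnormal{(ii)}] $X/H$ is a translate of a special subvariety.
\item[\textnormal{(iii)}] There are a semiabelian variety $G_0$ over $\Fb$ and a homomorphism $j:G_0\otimes\Kb\to G/H$ with finite kernel such that the curves in $X/H$ of the form $a+j(C)$, with $C\subset G_0$ defined over $\Fb$, have Zariski dense union.
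\end{enumerate}
If $\Gamma$ is the torsion subgroup, then $H$ can be chosen so that either $X/H$ is special or $\fib_X(H)>\max(0,c-\dim G/H)$.
\end{theo}

Take $\Gamma$ torsion and $c=g$. The inequality then says that $H$ stabilizes $X$, so the last sentence gives the hard implication of \textbf{(GBC)}. For $c=g$ and a bounded error, we obtain an exact classification for every $\Gamma$.

\begin{theo}[Mordell--Lang plus geometric Bogomolov]\label{theo_MLB}
The following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] For every $\epsilon>0$, the points of $X$ of the form $\gamma+z$, with $\gamma\in\Gamma$ and $\hh(z)\le\epsilon$, are Zariski dense.
\item[\textnormal{(b)}] $X-\gamma$ is special for some $\gamma\in\Gamma$.
\end{enumerate}
\end{theo}

This is the statement of \cite[Theorem 1.1]{Liu}, which therefore holds in all characteristics. Our proofs use \textbf{(GBC)}, but no form of the Mordell--Lang theorem in characteristic $p$.

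\subsection{New phenomenon and applications}
In characteristic zero, Liu shows that the points close to $\Gamma$ have bounded height away from the cosets contained in $X$. Frobenius orbits destroy this bound, and they are the source of alternative (iii).

\begin{exem}
Let $\Lambda\subset\Gm^2$ be the line $u+v=1$. Let $X'\subset G'$ be a curve which is not a translate of a special subvariety, and put $X=\Lambda\times X'$. Choose $a\in K\setminus k$ and a group $\Gamma$ containing $((a,1-a),0)$. For each $x'\in X'(\Kb)$ and all large $e$, the point $((a^{p^e},1-a^{p^e}),x')$ lies in $X(\Gamma,g,\epsilon)$. So this set is dense, although (i) and (ii) fail.
\end{exem}

\begin{coro}
\textnormal{(1)} Let $G$ be an abelian variety with trivial $\Kb/k$-trace. Suppose that $\dim X>0$ and $\dim X/H=\min(\dim X,\dim G/H)$ for all $H$. Then $X(\Gamma,\dim X+1,\epsilon)$ is not Zariski dense for some $\epsilon>0$.

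\textnormal{(2)} Let $G$ be arbitrary, and let $X$ be a curve contained in no proper coset. Suppose that $X/H$ is not a translate of a special subvariety whenever $\dim G/H\ge2$. Then $X(\Gamma,2,\epsilon)$ is finite for some $\epsilon>0$.
\end{coro}
\begin{proof}
In (1), if $\fib_X(H)>0$ then $\fib_X(H)=\dim X-\dim G/H<c-\dim G/H$. If $\fib_X(H)=0$, then (ii) makes $X/H$ a proper coset, against the hypothesis, and (iii) is excluded by the trace. In (2), alternative (i) puts $X$ in a proper coset, and (iii) implies (ii).
\end{proof}

Alternative (i) cannot be removed. For instance, a dense set of points $(x_1,x_2)$ of a product $X_1\times X_2\subset G_1\times G_2$ with $\dim X_1>0$ satisfies $\hh(x_2)\le\epsilon\hh(x_1)$. The Zilber--Pink conjecture predicts more for such degenerate $X$ when the error is zero. We do not prove this, nor do we treat Theorem \ref{theo_main} in characteristic zero.

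\subsection{Outline of the proof}
As in \cite{Re05,Ha,Ku}, we pass from a sequence of subgroups to a limit with real coefficients. It defines a nef class $P$ whose height is negligible on our points. We organize such limits with ultrapowers, following Hrushovski's idea as developed in \cite{Hu,LLY}.

Enlarge $X$ to a maximal subvariety $Y$ on which $P$ has the same numerical dimension. A count of sections shows that $Y$ is cut out by sections which vanish to high order along $Y$ and whose heights stay bounded. This resembles the cutting procedure of Angehrn--Siu \cite{AS}. From these sections we build a generator of the socle of a Frobenius neighbourhood of $Y$, as in Fedder's criterion \cite{Fe} and Schwede's $F$-adjunction \cite{Sc}. The result is a Liouville inequality on $Y$ whose constant does not depend on $Y$. Applied to the varieties $[p^e]Y$, it shows that differences of points of $Y$ are small, so that \textbf{(GBC)} applies. This handles points of bounded height.

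For points of large height we compare several points of very different heights, as Vojta and Faltings \cite{Fa} do. Taking $p$-power roots of their coordinates makes these heights comparable. The product theorem can then be replaced by the extraction of Frobenius roots of a polynomial, an operation familiar from \cite{BMS}. The argument can only fail when different Frobenius twists of $G$ have a common subquotient, which is then isogenous to a group over $\Fb$.

\subsection{Structure of the article}
Section \ref{sec_heights} introduces canonical classes, numerical dimension and real subgroups. Section \ref{sec_adj} contains the Frobenius adjunction argument. Sections \ref{sec_bounded} and \ref{sec_large} deal with points of bounded and of large height, and \S\ref{sec_proof} completes the proofs. Appendix A justifies the standard height estimates. Appendix B reduces the main theorems to the case where $\mathfrak B$ is a curve.

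\section*{Notation and conventions}
Subvarieties are closed and integral. A \emph{subgroup} of a semiabelian variety is a semiabelian subvariety. Subgroups and homomorphisms do not change under extension of algebraically closed fields. For a subgroup $H$, we write $L_H$ for the pull-back of a line bundle of the type $L$ on $G/H$. A homomorphism increases $\hh$ by at most a constant factor. If its kernel is finite, it also decreases $\hh$ by at most a constant factor.

Until Appendix B, $\mathfrak B$ is a curve. We enlarge $K$ freely and keep heights normalized. We write $\int dw$ for the normalized sum over the places of a sufficiently large finite extension of $K$. We replace $M$ and $N$ by a common multiple, so that $L$ and $N$ are very ample. The essential minimum of $\hh$ on $Z$ is $\ess(Z)$.

The letters $q,Q$ denote powers of $p$, and $\mathfrak a^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $\mathfrak a$.

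\section{Canonical heights and real subgroups}\label{sec_heights}
\subsection{Canonical classes}
A \emph{compactification} of $G$ is the bundle over $A$ associated with a projective toric variety of $T$. A character $\chi\in\Z^t$ pushes $G$ out to an extension of $A$ by $\Gm$ with class $\chi(\eta)$. Let $M_\chi$ be the pull-back of the boundary of the corresponding $\mathbb P^1$-bundle. It is a nef line bundle on a suitable compactification.

By \cite[\S2.5]{LY}, $M_\chi$ has a semipositive canonical metric. It is the sum of two effective adelic divisors with disjoint supports whose difference is $\pi^*\chi(\eta)$. Hence $M_\chi^2$ is numerically trivial, and
\begin{equation}\label{eq_boundary}
h_{M_\chi}(x)\ge-|\langle\chi(\eta),\pi(x)\rangle|
\end{equation}
on the whole compactification, where $\langle\,,\rangle$ is the N\'eron--Tate pairing. On $G$, the canonical section has norm $\exp(-|\chi\lambda_w(x)|)$, where the N\'eron local heights $\lambda_w:G(\Kb)\to\Q^t$ are homomorphisms, functorial in $G$.

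A \emph{class} on $G$ is an expression
$$P=P_T+P_A,\qquad P_T=\sum_l M_{\chi_l},$$
with finitely many $\chi_l\in\R^t$ and with $P_A\in\mathrm{NS}(A)_\R$ nef. We put $aM_\chi=M_{a\chi}$ for $a\ge0$, represent $P_A$ by symmetric line bundles, and define
$$h_P(x)=\sum_l\int|\chi_l\lambda_w(x)|\,dw+\hh_{P_A}(\pi x).$$
A class with rational data is a nef $\Q$-line bundle on a compactification, with a semipositive canonical metric. A class is \emph{positive} if it is the sum of $L$ and a class. A positive rational class is ample on a suitable compactification.

We write $P\le P'$ if $\sum|\chi_l|\le\sum|\chi'_l|$ on $\R^t$ and $P'_A-P_A$ is nef. For rational classes, the difference is then an effective boundary divisor plus a nef class. So the intersection numbers $P_1\cdots P_d\cdot Y$, computed on the closure of a $d$-dimensional subvariety $Y$, are monotone, and they extend by continuity to all classes. They are invariant under translation of $Y$. We write $P\asymp P'$ if each class is at most a multiple of the other.

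\subsection{Heights of sections}
For a section $s$ of a metrized line bundle on $Z$, put $h(s)=\int\log\sup_Z\|s\|_w\,dw$. The height $h_E(Z)$ of a subvariety is normalized by $(\dim Z+1)\deg_EZ$. The next two statements are standard; see Appendix A.

\begin{prop}\label{prop_std}
Let $E,E'$ be positive rational classes whose heights are at least $-C$ on a compactification. Let $Z$ have dimension $d$, and let $\epsilon>0$.
\begin{enumerate}
\item[\textnormal{(1)}] For all large $n$ such that $nE$ is a line bundle, $H^0(nE)$ is spanned by sections of height at most $(C+\epsilon)n$.
\item[\textnormal{(2)}] Some $nE$ has a nonzero section on $\overline Z$ of height at most $-n(h_E(Z)-\epsilon)$.
\item[\textnormal{(3)}] The essential minimum of $h_E$ on $Z$ is at most $(d+1)h_E(Z)+dC$.
\item[\textnormal{(4)}] Suppose that $\Delta=(E^d-dE^{d-1}E')\cdot Z>0$. Let $\overline E,\overline E'$ be the nef adelic line bundles obtained by adding $C$ times a fibre. Then some $n(E-E')$ has a nonzero section on $\overline Z$ of height at most $n(\overline E^d\overline E'\cdot Z/\Delta+\epsilon)$.
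\item[\textnormal{(5)}] A nonzero subspace $U$ of an orthogonal sum of adelic lines over $\Kb$ contains a nonzero vector of height at most $-\deg U/\dim U+\epsilon$.
\end{enumerate}
\end{prop}

Call a metrized line bundle on $G$ \emph{admissible} if it is a tensor product of translates of the canonically metrized bundles above and their inverses. Fix local parameters $u_1,\dots,u_g$ at the origin, and use their translates at other points. Let $\mathcal U_w$ be the formal fibre at the origin of the semiabelian model at $w$. It is an open unit polydisc.

\begin{prop}\label{prop_cauchy}
An admissible line bundle has an analytic frame of constant norm on each coset $y+\mathcal U_w$ with $y\in G(\Kb)$. There are numbers $r_w\in(0,1]$, almost all equal to $1$, such that the Taylor coefficients of an analytic function $\phi$ on the closed polydisc of radius $\varrho<1$ in $\mathcal U_w$ satisfy
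$$|\phi_\alpha|\le(\varrho r_w)^{-|\alpha|}\sup|\phi|.$$
\end{prop}

We put $c_G=-\int\log r_w\,dw$. If $G$ is defined over $k$, then the canonical metrics come from constant models and we may take $c_G=0$.

\subsection{Ultrapowers}
Fix an ultrafilter on a set $I$. The symbols $\lim$ and $o(1)$ and the words ``almost all $i$'' refer to it. Let $\Omega$ be the corresponding ultrapower of $\Kb$. An object of finite type over $\Omega$ is a family of objects of bounded degree over $\Kb$, indexed by almost all $i$. A point $x=(x_i)\in X(\Omega)$ of a $\Kb$-variety is \emph{generic} if it lies in no proper closed subset defined over $\Kb$.

Let $\bG=(G_i)$ be a semiabelian variety over $\Omega$. A \emph{class} on $\bG$ is a family of classes $P_i$ on $G_i$, with the same $\chi_l$ for all $i$, such that $P_i\le CL$ for a fixed $C$. The abelian parts need not come from line bundles over $\Omega$. Intersection numbers and heights are defined as limits. Taking $I$ to be a point, we recover classes on $G$.

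For $y\in\bG(\Omega)$ of finite height, let $H(y)$ be the smallest subgroup $H$ with $h_{L_H}(y)=0$. It exists because $L_{(H\cap H')^0}\asymp L_H+L_{H'}$. For a homomorphism $\phi$ we have $H(\phi y)=\phi H(y)$.

We also use $I^m$ with the iterated ultrafilter $\lim_{i_1}\cdots\lim_{i_m}$. Each projection embeds $\Omega$ in the resulting ultrapower and preserves heights. The $m$ images of a point are its \emph{independent copies}. Independent copies of a generic point of $X$ form a generic point of $X^m$.

\subsection{Numerical dimension}
For a class $P$ on $\bG$ and a subvariety $Y$ of dimension $d$, let $\nu_Y(P)$ be the largest $a$ with $P^aL^{d-a}\cdot Y>0$. For reducible $Y$, take the maximum over the components.

\begin{lemm}\label{lemm_nu}
\begin{enumerate}
\item[\textnormal{(1)}] If $Y\subset Y'$, then $\nu_Y(P)\le\nu_{Y'}(P)$.
\item[\textnormal{(2)}] Let $S$ be the set of $a\in\Z_{\ge0}^m$ with $P_1^{a_1}\cdots P_m^{a_m}L^{d-|a|}\cdot Y>0$. It is stable under decreasing coordinates. If $a,b\in S$ and $|a|<|b|$, then some coordinate of $a$ can be increased within $S$.
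\item[\textnormal{(3)}] Let $F$ be a general fibre of $Y\to Y/H$, and let $P'$ come from $\bG/H$. Then $\nu_Y(P+P')\ge\nu_F(P)+\nu_{Y/H}(P')$, with equality if $P'=L_H$.
\item[\textnormal{(4)}] The polynomial $(rP_T+r^2P_A+L)^d\cdot Y$ has degree $\nu_Y(P)+\nu_Y(P_A)$ in $r$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Cut $Y'$ successively by hypersurfaces of bounded degree containing $Y$, keeping at each step a component which contains $Y$. The discarded components contribute nonnegatively.

(2) The first assertion holds because $P_l\le CL$. Volume polynomials of nef classes on a projective variety are Lorentzian, and so are their limits. The support of a Lorentzian polynomial is M-convex \cite[Theorems 4.6 and 2.25]{BH}. The second assertion is the exchange axiom, applied to the exponent of $L$.

(3) Put $a=\nu_{Y/H}(P')$. The cycle $P'^aL_H^{\dim Y/H-a}\cdot Y$ is numerically a positive multiple of $F$, which gives the inequality. For the equality, use (2) to enlarge the monomial $L_H^{\dim Y/H}$. Only the exponent of $P$ can grow.

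(4) Enlarge the monomial $P_A^{\nu_Y(P_A)}$ in the same way.
\end{proof}

\begin{defi}
A subvariety $Y$ is \emph{$P$-closed} if $\nu_{Y'}(P)>\nu_Y(P)$ for every subvariety $Y'\supsetneq Y$. Every $X$ lies in a $P$-closed $Y$ with $\nu_Y(P)=\nu_X(P)$. We call such a $Y$ a \emph{hull} of $X$.
\end{defi}

\subsection{Real subgroups}
A \emph{real subgroup} of $G$ is a pair $\bH=(V,\fb)$, consisting of a subspace $V\subset\R^t$ and a right ideal $\fb\subset\End(A)_\R$, such that
\begin{equation}\label{eq_compat}
f^*\chi(\eta)=0\ \text{ in }A^\vee(\Kb)\otimes\R\qquad\text{for all }f\in\fb,\ \chi\in V^\perp.
\end{equation}
Let $\rho$ be the Rosati-symmetric idempotent generating $\fb$, and let $\chi_l$ be an orthonormal basis of $V^\perp$. We put
$$\dim\bH=\dim V+\tfrac12\mathrm{Tr}(\rho),\qquad P_{\bH}=\sum_lM_{\chi_l}+(1-\rho)^*N.$$

A subgroup $H$ defines a real subgroup of the same dimension: $V$ is spanned by its cocharacters, and $\fb$ by the endomorphisms with image in $\pi(H)$. Inclusions, sums, intersections and images in quotients are defined componentwise. Up to $\asymp$, we may replace the $\chi_l$ by any spanning set of $V^\perp$, and $1-\rho$ by any set of generators of its left ideal. Hence
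$$P_H\asymp L_H,\qquad P_{\bH\cap\bH'}\asymp P_\bH+P_{\bH'},\qquad\phi^*P_{\phi\bH}\le CP_\bH$$
for a quotient map $\phi$. For a subgroup $H$ we have
\begin{equation}\label{eq_rank}
\nu_H(P_\bH)=\dim H-\dim(H\cap\bH)=\dim(H+\bH)-\dim\bH.
\end{equation}
Indeed, the numerical dimension of $f^*N$ is the rank of $f$, and that of $P_T$ on a subtorus is the rank of the restricted characters. Lemma \ref{lemm_nu}(3) then gives the lower bound. For the upper bound, use $\nu(P)\le\nu(P_T)+\nu(P_A)$ and $M_\chi^2\equiv0$, and note that $M_\chi\equiv0$ on $H$ when $\chi$ kills the cocharacters of $H$.

\begin{lemm}\label{lemm_rational}
Suppose that $\bH$ contains no nonzero subgroup. If $a\in G(\Kb)$ and $h_{P_\bH}(a)=0$, then $\hh(a)=0$.
\end{lemm}
\begin{proof}
The space $V$ has no nonzero rational vector, so $\lambda_w(a)=0$ for all $w$.

Let $\mathfrak a\subset\End(A)_\Q$ be the left ideal of those $f$ with $\hh_N(f\pi a)=0$. The height is positive definite on the real Mordell--Weil group modulo the trace \cite[Theorem 9.15]{Con}, so $1-\rho\in\mathfrak a_\R$. Let $B$ be the largest abelian subvariety killed by $\mathfrak a$. All endomorphisms with image in $B$ lie in $\fb$.

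The map $\chi\mapsto\chi(\eta)|_B\in B^\vee(\Kb)\otimes\R$ is defined over $\Q$ and kills $V^\perp$, by \eqref{eq_compat}. Since $V^\perp$ lies in no proper rational subspace, this map is zero. So $B$ is the image of an abelian subvariety of $G$, which is contained in $\bH$. Thus $B=0$ and $1\in\mathfrak a$.
\end{proof}

\subsection{Faltings--Zhang maps}
Let $\delta_m(y_0,\dots,y_m)=(y_1-y_0,\dots,y_m-y_0)$, and let $Y_m$ be the closure of $\delta_m(Y^{m+1})$. We have $\bigcap_{y\in Y}(Y-y)=\Stab(Y)$. So for large $m$ the general fibre of $\delta_m$ on $Y^{m+1}$ is an orbit of $\Stab(Y)$, as in \cite[Lemma 3.1]{Zh}.

Put $H=\Stab_0(Y)$. The image of $(\delta_m,\,y_0\bmod H)$ is generically finite over $Y_m$, so $L^{\boxtimes m}$ is big on it. Hence, for some $a>0$, there is a nonzero section
\begin{equation}\label{eq_theta}
\theta\in H^0\bigl(a\,\delta_m^*L^{\boxtimes m}-\mathrm{pr}_0^*L_H\bigr)
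\end{equation}
on a projective model of $Y^{m+1}$ to which these maps extend. The next lemma is close to the arguments of \cite[\S3]{Liu}.

\begin{lemm}\label{lemm_FZ}
Let $X\subset G_{\Kb}$ have trivial stabilizer.
\begin{enumerate}
\item[\textnormal{(1)}] If $X_m$ has dense small points for all large $m$, then $X-a$ is constant for some $a\in G(\Kb)$.
\item[\textnormal{(2)}] If $x\in X(\Omega)$ is generic and $\lim\ess(X-x_i)=0$, then \textnormal{(1)} applies and $\hh(x-a)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Regard $\Stab(X_m)$ as a subset of $G^{m+1}$ modulo the diagonal. It is invariant under permutations of the coordinates. If it contains $(a_l)$, it therefore contains $(0,\dots,0,b,-b)$ with $b=a_{m-1}-a_m$. For a general point of $X^{m+1}$, the first $m-2$ differences determine $x_0$. So $x_{m-1}+b\in X$, and hence $b=0$. By symmetry, $\Stab(X_m)$ is trivial.

By \textbf{(GBC)}, $X_m=\tau+j(W\otimes\Kb)$ with $W\subset G_0$ over $k$. The points coming from $W(k)$ are dense. So one of them lies over a point of $X_{m-1}$ whose fibre in $X_m$ has a translate of $X$ as a component. The reduced kernel of $G_0\otimes\Kb\to G^{m-1}$ is defined over $k$. Hence this fibre is a translate of the image of a closed $k$-subset of that kernel, and (1) follows.

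(2) We have $X_m=(X-x_i)_m$, so (1) applies. Write $X=a+j(X_0\otimes\Kb)$ and $x_i=a+j(z_i)$ with $z_i\in X_0(\Kb)$. The section \eqref{eq_theta} for $X_0$ is defined over $k$, so it has norm at most $1$ at every place. For almost all $i$ we have $\theta(z_i,\cdot)\ne0$. Evaluating it at points whose differences with $z_i$ have almost minimal height gives $\hh(z_i)\le C\ess(X_0-z_i)$, which tends to $0$.
\end{proof}

\section{Frobenius adjunction}\label{sec_adj}
\subsection{A Liouville inequality on subvarieties}
Let $y\in Z(\Kb)$ be a smooth point of a subvariety $Z\subset G$ of codimension $b$, with local equations $\xi_1,\dots,\xi_b$.

\begin{defi}
A \emph{Frobenius equation} of $Z$ at $y$ is a section $f$ of an admissible line bundle $F$ on $G$ such that, for some $q>1$ and some frame $e$ of $F$ at $y$,
$$f\equiv(\xi_1\cdots\xi_b)^{q-1}e\pmod{\xi_1^q,\dots,\xi_b^q}.$$
Its \emph{cost} is $\max(0,h(f)+h_F(y))/(q-1)$.
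\end{defi}

\begin{lemm}\label{lemm_liouville}
Suppose that $Z$ has a Frobenius equation of cost at most $\kappa$ at $y$. Then every nonzero section $s$ on $Z$ of an admissible line bundle $E$ satisfies
$$h(s)+h_E(y)+(\kappa+gc_G)\ord_y(s)\ge0.$$
\end{lemm}
\begin{proof}
If $s(y)\ne0$, this is the product formula. Otherwise let $Q$ be a power of $q$, and put $n=\lfloor(Q-1)/\ord_y(s)\rfloor$ and $f_Q=f^{(Q-1)/(q-1)}$. By induction on the exponent, $f_Q$ is a unit times $(\xi_1\cdots\xi_b)^{Q-1}$ modulo the $\xi_l^Q$.

Let $\tilde s$ be a local lift of $s^n$ to $G$. The class of $f_Q\tilde s$ modulo $\fm_y^{[Q]}$ does not depend on the lift. It is nonzero, because $\ord_y(s^n)<Q$. Choose a monomial $u^\alpha$ of least degree occurring in this class, so that $|\alpha|<gQ$. Its coefficient $\ell$ is a nonzero element of the fibre at $y$ of $nE+\frac{Q-1}{q-1}F$. It does not depend on the frame used for the expansion.

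We bound $\ell$ at each place by Proposition \ref{prop_cauchy}, using a lift adapted to that place. Fix an algebraic local lift of $s$. Outside a finite set $S$ of places, it is analytic on $y+\mathcal U_w$ with norm at most $1\le\sup_Z\|s\|_w$. There we use its $n$-th power.

For $w\in S$, consider the affinoid algebra of $Z$ in the closed polydisc of radius $\varrho<1$ about $y$. The spectral radius of $s$ in it is at most $\sup_Z\|s\|_w$. So $s^n$ has a lift to this polydisc of norm at most $\sup_Z\|s\|_w^n\exp(o(n))$.

The product formula for $\ell$ now gives
$$0\le n\bigl(h(s)+h_E(y)\bigr)+Q\kappa+gQ\Bigl(c_G-\int_S\log\varrho\,dw\Bigr)+o(Q).$$
Let $Q\to\infty$ and then $\varrho\to1$.
\end{proof}

\begin{lemm}\label{lemm_socle}
Let $Y$ be a component of the common zero locus of finitely many sections $s_l$ of admissible line bundles $E_l$. Suppose that $s_l$ has order at least $m_l>0$ along $Y$. For every $\epsilon>0$ there is a section $f$ which is a Frobenius equation at every point $y$ of a dense open subset of $Y$, of cost at most
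$$g\max_l\frac{\max(0,h(s_l)+h_{E_l}(y))}{m_l}+\epsilon(1+\hh(y)).$$
\end{lemm}
\begin{proof}
Let $\fp$ be the maximal ideal of the regular local ring $\mathcal O_{G,Y}$. The $s_l$ generate an ideal containing some power $\fp^{b_0}$. Fix sections of a multiple of $L$ which generate $\fp$.

Choose a monomial $\prod s_l^{a_l}\notin\fp^{[q]}$ of maximal degree. Then $\sum a_lm_l\le g(q-1)$, and the monomial is killed by $\fp^{b_0}$ modulo $\fp^{[q]}$. Multiplying it by fewer than $b_0$ of the fixed generators, we obtain a nonzero element $f$ of the socle of $\mathcal O_{G,Y}/\fp^{[q]}$. This socle is spanned by $(\xi_1\cdots\xi_b)^{q-1}$. So $f$ is a Frobenius equation on a dense open subset, and the bound on its cost holds for large $q$.
\end{proof}

\subsection{Auxiliary sections}
Let $P$ be a class on $\bG$. For each integer $r\ge1$, choose a positive rational class
$$D_r\asymp rP_T+r^2P_A+L,$$
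with constants independent of $r$. To do so, round each $r\chi_l$ to an integer vector, add a bounded nef class to $r^2P_A$, and add $L$. When $I$ is a point, we can and do take $D_r$ to be a line bundle. The unequal weights are suggested by the rescalings in \cite{Ku,LY}. Put $E_r=D_r+L$.

\begin{lemm}\label{lemm_count}
Let $Y$ be $P$-closed and let $Y'\supsetneq Y$ be a subvariety. Fix $\mu\ge1$ and a sufficiently small $\delta>0$. There are numbers $\epsilon_r\to0$ with the following property. For each $r$, for almost all $i$, and for all large $n$ such that $nD_r$ is a line bundle, there is a nonzero subspace $U\subset H^0(nE_r)$ such that:
\begin{enumerate}
\item[\textnormal{(1)}] every nonzero element of $U$ has order less than $\delta n$ along $Y'$;
\item[\textnormal{(2)}] the subspace $U_0$ of elements of order at least $\mu n$ along $Y$ has codimension at most $\epsilon_r\dim U$.
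\end{enumerate}
\end{lemm}
\begin{proof}
Let $d$ and $d'$ be the dimensions of $Y$ and $Y'$. Choose $\xi_1,\dots,\xi_{g-d'}\in H^0(aL)$ which form a regular system of parameters at the generic point of $Y'$, and assume $\delta\le1/a$. From a fixed basis of $H^0(L)$, choose $s_0$ not vanishing on $Y'$. From any spanning set of $H^0(nD_r)$, choose sections $s$ which restrict to a basis of $H^0(\overline{Y'},nD_r)$.

Let $U$ be spanned by the products
\begin{equation}\label{eq_basis}
\xi^\alpha s_0^{\,n-a|\alpha|}s,\qquad|\alpha|<\delta n.
\end{equation}
Their leading forms along $Y'$ are linearly independent. This proves (1), and shows that $\dim U\ge c_1n^g\,D_r^{d'}\cdot Y'$ with $c_1>0$ independent of $r$.

Suppose that a section has order at least $l$ along $Y$. Pull it back by the action of $G$ on the compactification, restricted to $G\times\overline Y$. Its Taylor coefficients of degree $l$ along $\{0\}\times\overline Y$ are sections of $nE_r$ on $\overline Y$. Generically they form an element of the $l$-th symmetric power of the conormal bundle, so they are determined by as many of them as the rank of that bundle. Summing over $l<\mu n$ gives $\dim U/U_0\le c_2n^g\,D_r^d\cdot Y$, with $c_2$ independent of $r$.

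Since $Y$ is $P$-closed, Lemma \ref{lemm_nu}(1) and (4) give $(D_r^d\cdot Y)/(D_r^{d'}\cdot Y')\to0$.
\end{proof}

We shall bound the degree of a locus of high multiplicity by taking Frobenius roots.

\begin{lemm}\label{lemm_root}
Write a nonzero polynomial $R\in\Kb[v_1,\dots,v_d]$ as $R=\sum_\alpha v^\alpha R_\alpha^q$, where $\alpha$ runs over $\{0,\dots,q-1\}^d$. The degree and the projective height of each nonzero $R_\alpha$ are at most $1/q$ times those of $R$. If $\ord_zR\ge dq$, then all $R_\alpha$ vanish at $z$. If $\ord_zR<q$, then some $R_\alpha$ does not.
\end{lemm}
\begin{proof}
The coefficients of $R_\alpha^q$ are among those of $R$. The $v^\alpha$ form a basis of the polynomial ring over its subring of $q$-th powers. So all $R_\alpha$ vanish at $z$ exactly when $R\in\fm_z^{[q]}$. Finally, $\fm_z^{dq}\subset\fm_z^{[q]}\subset\fm_z^q$.
\end{proof}

\subsection{The geometric consequence}
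\begin{prop}\label{prop_geom}
Let $Y\subset\bG$ be $P$-closed, and put $H=\Stab_0(Y)$. Then $\nu_Y(P+L_H)=\nu_Y(P)$.
\end{prop}
\begin{proof}
We may assume that $\nu=\nu_Y(P)$ is less than $d=\dim Y$. Put $\beta=P^\nu L^{d-\nu-1}\cdot Y$, so that $P\cdot\beta=0$. By Lemma \ref{lemm_nu}(2), it suffices to prove that $L_H\cdot\beta=0$. Fix $\mu\ge2$.

\emph{Step 1: cutting out $Y$.} Call a section on $G_i$ \emph{$r$-good} if, for some $n$ and some $r'\le r$, it is a section of $nE_{r'}+\pi^*N$ of order at least $(\mu-1)n$ along $Y_i$. We claim that for some $r$ and almost all $i$, the variety $Y_i$ is a component of the common zero locus of the $r$-good sections.

Consider the closed subsets $\Sigma\supset Y$ of $\bG$ such that, for some $r$ and almost all $i$, this zero locus lies in $\Sigma_i$ near the generic point of $Y_i$. Choose $\Sigma$ minimal. If $\Sigma\ne Y$, it has a component $Y'\supsetneq Y$. Apply Lemma \ref{lemm_count} with $\delta\le1/(pg)$ and $r$ large. For almost all $i$, we obtain $s\in H^0(nE_r)$ of order at least $\mu n$ along $Y_i$ and of order less than $\delta n$ at some point $y'\in Y'_i$.

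The $T$-invariant differential operators of order less than $n$ on $nE_r|_{G_i}$ form a sheaf on $A_i$ which is a successive extension of trivial line bundles. Since $H^1(N)=0$, its twist by $N$ is globally generated. These operators preserve $T$-weights, so they send $H^0(nE_r)$ to $H^0(nE_r+\pi^*N)$. Thus the set $\{x\mid\ord_xs\ge n\}$ is the common zero locus of certain $r$-good sections.

Choose $b$, independent of $i$, with $E_r\le(b-1)L$. Multiply $s$ by a section of $n(bL-E_r)$ which does not vanish at $y'$. This gives a section $s'$ of $nbL$ on $\overline G_i$. A general linear projection $\phi:\overline G_i\to\mathbb P^g$ is finite, and it is \'etale at $y'$ and at the generic point of $Y_i$. Moreover, $s'$ does not vanish at the other points of the fibre through $y'$.

The norm $R$ of $s'$ has degree $nb\deg\overline G_i$. Its order at $\phi(y')$ is less than $\delta n$. Its order at $\phi(x)$ is at least $\ord_xs$ wherever $\phi$ is \'etale. Apply Lemma \ref{lemm_root} in a general affine chart, with $\delta n\le q\le n/g$. We obtain a hypersurface of degree at most $b\deg\overline G_i/\delta$ which misses $y'$ and contains $\{x\mid\ord_xs\ge n\}$ near the generic point of $Y_i$.

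As this degree is bounded, these hypersurfaces define one over $\Omega$. It contains $Y$ but not $Y'$. Intersecting it with $\Sigma$ contradicts minimality, and the claim follows.

\emph{Step 2: testing on curves.} Take the section $\theta$ of \eqref{eq_theta} for $Y$ over $\Omega$. For $y$ in a dense open subset of $Y$, the section $\theta(y,\cdot)$ is nonzero and has order at most some $\tau$ at $(y,\dots,y)$. The integers $m$ and $\tau$ depend only on $Y$.

Fix $i$, and construct $f$ from $r$-good sections as in the proof of Lemma \ref{lemm_socle}, with $q$ large. Let $C\subset\overline Y_i$ be a general complete intersection curve of very ample divisors on a compactification. We now take $\Kb(C)$ as the global field, with constant field $\Kb$. The generic point of $C$ is a rational point $y$ of $Y_i$. Heights of $y$ are degrees on $C$, constant sections have height at most $0$, and the constant $c_G$ is $0$. So the cost of $f$ at $y$ is at most $(c_3/\mu)D_r\cdot C$, with $c_3$ independent of $\mu$ and $r$.

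The section $f^{\boxtimes m}$ is a Frobenius equation of $Y_i^m$ at $(y,\dots,y)$. Regard $\theta(y,\cdot)$ as a section of the translate of $aL^{\boxtimes m}$ whose height at this point is $0$. As such, its height is at most $-L_H\cdot C$. Lemma \ref{lemm_liouville} gives
$$L_H\cdot C\le(\tau mc_3/\mu)\,D_r\cdot C.$$
By continuity, $C$ may be replaced by any product of $d-1$ classes with $Y_i$. Passing to the limit over $i$ and using $P\cdot\beta=0$, we find $L_H\cdot\beta\le(c_4/\mu)L\cdot\beta$, with $c_4$ independent of $\mu$. Let $\mu\to\infty$.
\end{proof}

\subsection{The arithmetic consequence}
\begin{prop}\label{prop_arith}
Let $P=P_\bH$ for a real subgroup $\bH$ of $G$, and let $Y\subset G_{\Kb}$ be $P$-closed over $\Kb$. Let $y\in Y(\Omega)$ be generic, with $\hh(y)<\infty$ and $h_P(y)=0$. Then $\lim\ess(Y-y_i)=0$.
\end{prop}
\begin{proof}
\emph{Step 1: for almost all $i$, there is a Frobenius equation of $Y$ at $y_i$ of cost at most $1$.}

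By \eqref{eq_compat}, we have $|\langle\chi(\eta),a\rangle|\le C\hh_{P_A}(a)^{1/2}$ for unit vectors $\chi\in V^\perp$. Write $t_1^2=\hh_{P_A}(\pi x)$ and $t_2^2=\hh_N(\pi x)$. Then \eqref{eq_boundary} gives
$$h_{D_r}(x)\ge r^2t_1^2+t_2^2-C'(rt_1+t_2)\ge-C_0$$
on the compactification, with $C_0$ independent of $r$. Also, since $h_P(y)=0$, there is $C_1$ independent of $r$ such that $h_{E_r}(y)<C_1$.

Fix $\mu\ge2$ and $Y'\supsetneq Y$. Apply Lemma \ref{lemm_count} over $\Kb$, with $n$ a power of $p$. By Proposition \ref{prop_std}(1), for small $\delta$ the sections \eqref{eq_basis} can be chosen of height at most $C_2n$, where $C_2$ is independent of $\mu$, $Y'$ and $r$. Make $U$ the orthogonal sum of the lines they span, with their supremum norms. Then $\deg U\ge-C_2n\dim U$, and the norms on $U$ dominate the supremum norms.

We pass from $U$ to $U_0$ by imposing one linear condition at a time. Let $l<\mu n$ be the least order along $Y$ in the current subspace. Since $y$ is generic, some element has order exactly $l$ at a point $y_i$ with $h_{E_r}(y_i)\le C_1$. We impose the vanishing of one of its nonzero Taylor coefficients of degree $l$ at $y_i$. By Proposition \ref{prop_cauchy}, the corresponding quotient line has degree at most $(C_1+\mu c_G)n$. Therefore
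$$\deg U_0\ge-\bigl(C_2+\epsilon_r(C_1+\mu c_G)\bigr)n\dim U.$$
For large $r$, Proposition \ref{prop_std}(5) gives a nonzero $s\in U_0$ with $h(s)\le(C_2+1)n$.

Expand $s$ at a variable point of $G$, in a frame which is the $n$-th power of a frame of $E_r$. Since $n$ is a power of $p$, the Taylor coefficients of degree less than $n$ do not depend on this frame. So they are sections of $nE_r$ on $G$. They have height at most $(C_2+1+c_G)n$ and order at least $(\mu-1)n$ along $Y$. One of them does not vanish on $Y'$.

By Noetherian induction, $Y$ is a component of the common zero locus of finitely many such sections. Lemma \ref{lemm_socle} bounds the cost at $y_i$, for almost all $i$, by
$$g\,\frac{C_1+C_2+1+c_G}{\mu-1}+\epsilon(1+\hh(y_i)).$$
This is at most $1$ when $\mu$ is large and $\epsilon$ is small.

\emph{Step 2: multiplication by powers of $p$.} We may assume that $\dim Y>0$. Let $m$ be a power of $p$. The map $[m]$ is finite and $[m]^*P\asymp P$, so it preserves numerical dimensions. Hence $[m^2]Y$ and $m^2y$ also satisfy our hypotheses. Put $Z_l=[m^l](Y-y_i)$. By Step 1, for almost all $i$, the variety $Z_2$ has a Frobenius equation of cost at most $1$ at the origin.

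Let $E=mM+\pi^*N$, and let $s$ be a nonzero section of $nE$ on $\overline Z_2$. Its pull-back by $[m^2]$ gives a section of $nm^4L$ on $\overline Z_0$. The order of this pull-back at the origin is at most $nm^4\deg_LY$. It is at least $m^2\ord_0(s)$, because $[p]$ factors through the Frobenius morphism. Hence $\ord_0(s)\le nm^2\deg_LY$.

Lemma \ref{lemm_liouville} and Proposition \ref{prop_std}(2) now give
$$h_E(Z_2)\le m^2(1+gc_G)\deg_LY.$$
Since $[m]^*E=m^2L$, the left side equals $m^2h_L(Z_1)$. By Proposition \ref{prop_std}(3), $\ess(Z_1)\le C_3$ with $C_3$ independent of $m$. Finally, $\hh(mz)\ge m\hh(z)$, so $\ess(Z_0)\le C_3/m$. Let $m\to\infty$.
\end{proof}

\section{Points of bounded height}\label{sec_bounded}
\begin{theo}\label{theo_bounded}
Let $\bH$ be a real subgroup of $G$. Let $x\in X(\Omega)$ be generic, with $\hh(x)<\infty$ and $h_{P_\bH}(x)=0$. Then
$$\nu_{H(x)}(P_\bH)\le\fib_X(H(x)).$$
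\end{theo}
\begin{proof}
Put $\bH_1=\bH\cap H(x)$ and $P=P_{\bH_1}$, so that $h_P(x)=0$. Let $Y$ be a hull of $X$ over $\Kb$, and put $H=\Stab_0(Y)$. By Proposition \ref{prop_geom} and Lemma \ref{lemm_nu},
$$\dim Y/H+\nu_H(P)=\nu_Y(P)=\nu_X(P)\le\dim X/H+\min\bigl(\nu_H(P),\fib_X(H)\bigr).$$
Hence $Y$ is the closure of $X+H$, and $\nu_H(P)\le\fib_X(H)$.

After enlarging $I$, we can add torsion points of $H$ to the $x_i$ so as to get a generic point of $Y$. This does not change heights. Apply Proposition \ref{prop_arith} to this point, and then Lemma \ref{lemm_FZ} to $Y/\Stab(Y)$. We obtain $a\in(G/H)(\Kb)$ such that the image of $x$ in $G/H$ differs from $a$ by a point of height zero.

Let $\bH'$ be the image of $\bH_1$ in $G/H$. Then $h_{P_{\bH'}}(a)=0$. Suppose that $\bH'$ contains a subgroup $H_2/H$. By \eqref{eq_rank}, $\nu_{H_2}(P)=\nu_H(P)$. So the closure $Y_2$ of $Y+H_2$ satisfies
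$$\nu_{Y_2}(P)\le\dim Y/H_2+\nu_{H_2}(P)\le\nu_Y(P).$$
Since $Y$ is $P$-closed, $Y_2=Y$ and $H_2=H$. Lemma \ref{lemm_rational} therefore gives $\hh(a)=0$, which means that $H(x)\subset H$.

Put $b=\dim H-\dim H(x)$. By \eqref{eq_rank},
$$b+\nu_{H(x)}(P_\bH)=\nu_H(P)\le\fib_X(H)\le b+\fib_X(H(x)).\qedhere$$
\end{proof}

\section{Points of large height}\label{sec_large}
\subsection{Frobenius twists}
Let $\bk\subset\Omega$ be the set of elements $(a_i)$ with $\lim h(a_i)=0$. It is an algebraically closed field.

Given integers $e_i$ with $\lim e_i=\infty$, let $\sigma$ be the automorphism $(a_i)\mapsto(a_i^{1/p^{e_i}})$ of $\Omega$. It maps every element of finite height into $\bk$. In particular, $G^\sigma$ is defined over $\bk$. The relative Frobenius morphism $F^{e_i}:G_i^\sigma\to G$ sends $x_i^\sigma$ to $x_i$. For $\iota_i=p^{-e_i/2}F^{e_i}\in\Hom(A_i^\sigma,A)_\R$ we have
\begin{equation}\label{eq_twist}
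\lambda_w(x_i^\sigma)=p^{-e_i}\lambda_w(x_i),\qquad\iota_i(\pi x_i^\sigma)=p^{-e_i/2}\pi x_i,\qquad\iota_i^*P_A=P_A^\sigma.
\end{equation}

In the next subsection, $\bG$ is a finite product of such twists and of semiabelian varieties over $k$. The constants $c_{G_i}$ are then bounded.

Tate's construction of a canonical metric on a group over $\bk$ uses finitely many polynomial identities with coefficients in $\bk$. So, for a very ample canonical line bundle over $\bk$, the total distance between its canonical metric and the maximum metric of a $\bk$-basis is $o(1)$. It follows that the points of height zero are exactly the $\bk$-points, and that subvarieties over $\bk$ have height $o(1)$. The extension class also has height $o(1)$. By \eqref{eq_boundary}, every positive rational class therefore has height at least $-o(1)$ on its compactification.

\subsection{A dimension inequality}
Let $y\in\bG(\Omega)$ with $0<\hh(y)<\infty$. Let $Z$ be the smallest subvariety over $\bk$ containing $y$. Its dimension $d$ is positive.

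\begin{lemm}\label{lemm_roth}
If $D,D'$ are positive rational classes with $D^d\cdot Z>d\,D^{d-1}D'\cdot Z$, then $h_D(y)\ge h_{D'}(y)$.
\end{lemm}
\begin{proof}
Choose a very ample canonical line bundle $L^\sharp$ over $\bk$ such that $L^\sharp-D$ and $L^\sharp-D'$ are positive. All these classes become nef after adding $o(1)$ times a fibre. So their arithmetic intersection numbers on $Z_i$ are bounded by the self-intersection of $L^\sharp$, up to $o(1)$, and hence are $o(1)$. By Proposition \ref{prop_std}(4), there is a nonzero section $s$ of $n(D-D')$ on $\overline Z_i$ with $h(s)\le o(1)n$. We may take $n=n_i$ as large as we like.

We claim that $\ord_{y_i}(s)=o(1)n$. By Proposition \ref{prop_std}(1), there is a section $s'$ of $n(L^\sharp-D+D')$, nonzero on $Z_i$, with $h(s')\le o(1)n$. Choose a finite, generically \'etale linear projection $\phi:\overline Z\to\mathbb P^d$ over $\bk$, with respect to $L^\sharp$. The norm $R$ of $ss'$ has degree $O(n)$ and height at most $o(1)n$. Its order at $\phi(y_i)$ is at least $\ord_{y_i}(s)$.

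Suppose that this order is at least $\delta n$ for almost all $i$. Apply Lemma \ref{lemm_root} with $\delta n/(pd)\le q\le\delta n/d$. We get nonzero polynomials of bounded degree and height $o(1)$ which vanish at $\phi(y_i)$. They define an algebraic relation over $\bk$ between the coordinates of $\phi(y)$. This contradicts the definition of $Z$ and proves the claim.

Let $\xi_1,\dots,\xi_b\in H^0(aL)$ be equations over $\bk$ which generate the ideal of $Z$ at its generic point, where $b$ is the codimension. Then $(\xi_1\cdots\xi_b)^{p-1}$ is a Frobenius equation at $y_i$ of bounded cost. Apply Lemma \ref{lemm_liouville} to $s$ and divide by $n$.
\end{proof}

\begin{theo}\label{theo_large}
If $P$ is a class on $\bG$ with $h_P(y)=0$, then $\nu_{H(y)}(P)<\dim Z$.
\end{theo}
\begin{proof}
Put $\nu=\nu_Z(P)$, and let $P'$ be a rational class with $\nu_Z(P+P')=\nu$. Fix an integer $\mu$, and consider
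$$D=rP+(d+1)L,\qquad D'=\mu P'+L.$$
If $\nu<d$, then $P^\nu P'L^{d-\nu-1}\cdot Z=0$. In all cases, comparing the coefficients of $r^\nu$ gives
$$\lim_{r\to\infty}\frac{d\,D^{d-1}D'\cdot Z}{D^d\cdot Z}=\frac{d-\nu}{d+1}<1.$$
Apply Lemma \ref{lemm_roth} to a close rational approximation of $D$, for large $r$. It gives $\mu h_{P'}(y)\le(d+1)\hh(y)$. Since $\mu$ is arbitrary, $h_{P'}(y)=0$.

If $\nu=d$, we could take $P'=L$, which contradicts $\hh(y)>0$. So $\nu<d$.

Let $Y$ be a hull of $Z$, and put $H=\Stab_0(Y)$. By Proposition \ref{prop_geom} and Lemma \ref{lemm_nu}(1), we may take $P'=L_H$. Thus $H(y)\subset H$. As $Y$ contains a translate of $H$, we get $\nu_{H(y)}(P)\le\nu_Y(P)=\nu<d$.
\end{proof}

\subsection{Frobenius orbits}
Let $x\in G(\Omega)$. Choose integers $e_i\ge0$ such that $p^{e_i}$ and $1+\hh(x_i)$ agree up to a bounded factor, with $e_i=0$ if $\hh(x)<\infty$.

\begin{defi}
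Write $P_\bH=\sum M_{\chi_l}+P_A$. We call $x$ \emph{$\bH$-convergent} if, after enlarging $K$, there are $u\in A(K)\otimes\R$ and a finitely supported family of vectors $u_v\in\R^t$, indexed by the places of $K$, such that
$$\lim\Bigl(\hh_{P_A}(p^{-e_i/2}\pi x_i-u)+\sum_l\int\bigl|\chi_l\bigl(p^{-e_i}\lambda_w(x_i)-u_{w|K}\bigr)\bigr|\,dw\Bigr)=0.$$
\end{defi}

This condition is not affected by a bounded change of the $e_i$.

If $\hh(x)=\infty$, let $Z(x)\subset G_\Omega$ be the smallest subvariety containing $x$ which is defined over $\sigma^{-1}(\bk)$. It lies in every closed subset through $x$ that is defined by elements of finite height. The number $\fib_{Z(x)}(H)$ is the transcendence degree of $x$ over $\sigma^{-1}(\bk)(x\bmod H)$. In particular,
\begin{equation}\label{eq_fib}
\fib_{Z(x)}(H)\le\fib_X(H)\quad\text{if $x$ is a generic point of }X\subset G_{\Kb}.
\end{equation}

\begin{prop}\label{prop_orbit}
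Let $x$ be $\bH$-convergent with $\hh(x)=\infty$. Suppose that
$$\nu_H(P_\bH)>\fib_{Z(x)}(H)\quad\text{for every nonzero subgroup }H.$$
Then there are a semiabelian variety $G_0$ over a finite field $\mathbb F_q$, a homomorphism $j:G_0\otimes\Kb\to G_{\Kb}$ with finite kernel, and a point $\gamma\in G_0(\Kb)\setminus G_0(k)$ with the following property. After a bounded change of the $e_i$, each $p^{e_i}$ is a power of $q$, and
$$x_i=z_i+j(F^{e_i}\gamma),\qquad Z(x)_i=z_i+j(F^{e_i}C).$$
Here $F^{e_i}$ is a Frobenius endomorphism of $G_0$, and $C\subset G_0\otimes k$ is the $k$-curve through $\gamma$.
\end{prop}
\begin{proof}
Put $P=P_\bH$ and $y=x^\sigma$. Write $H(y)=H_0^\sigma$, where $H_0$ is a nonzero subgroup of $G$.

\emph{Step 1: $H_0$ is isogenous to a group over $\Fb$.} Take $m=g+2$ independent copies $y_l\in G_l=G^{\sigma_l}$ of $y$. On $\prod G_l$, consider the class
$$\widetilde P=\sum_{l=2}^m\Bigl(\sum_\chi M_{\chi\circ\mathrm{pr}_l-\chi\circ\mathrm{pr}_1}+(\iota_l\mathrm{pr}_l-\iota_1\mathrm{pr}_1)^*P_A\Bigr),$$
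where $\chi$ runs over the characters occurring in $P$. By \eqref{eq_twist}, it is bounded by a multiple of $L$. By $\bH$-convergence, its height at $(y_1,\dots,y_m)$ is zero.

Put $\widetilde H=H(y_1,\dots,y_m)$. Let $H_l\subset G$ be the subgroup such that $H_l^{\sigma_l}$ is the identity component of the image in $G_l$ of $\widetilde H\cap\ker(\mathrm{pr}_1,\dots,\mathrm{pr}_{l-1})$. On $\ker\mathrm{pr}_1$, the class $\widetilde P$ is the sum of the $P^{\sigma_l}$. So Lemma \ref{lemm_nu}(1) and (3) give
$$\nu_{\widetilde H}(\widetilde P)\ge\sum_{l\ge2}\nu_{H_l}(P).$$

The point $(y_1,\dots,y_m)$ lies in a coset of $\widetilde H$ defined over $\bk$. Hence $y_l\bmod H_l^{\sigma_l}$ is algebraic over $\bk(y_1,\dots,y_{l-1})$. The transcendence degree of the point over $\bk$ is therefore at most $g+\sum_{l\ge2}\fib_{Z(x)}(H_l)$. Theorem \ref{theo_large} yields
$$\sum_{l=2}^m\bigl(\nu_{H_l}(P)-\fib_{Z(x)}(H_l)\bigr)\le g.$$
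By the hypothesis, $H_l=0$ for some $l\ge2$. The image of $\widetilde H$ in $G_l$ is $H_0^{\sigma_l}$. It follows that $H_0^{\sigma_l}$ is isogenous to a subquotient of $G_1\times\dots\times G_{l-1}$.

The fields $\sigma_1(\Kb),\dots,\sigma_m(\Kb)$ are algebraically independent over $\Fb$. Indeed, the gaps between the exponents are infinite, so distinct monomials of bounded degree in the twists of a transcendence basis remain distinct. The subquotient is thus the generic member of a family over an $\Fb$-variety whose function field is independent of $\sigma_l(\Kb)$. The isogeny persists on a dense open subset of this variety over $\sigma_l(\Kb)$, and this subset contains an $\Fb$-point. This proves Step 1.

\emph{Step 2: the orbit.} Choose an isogeny $j:G_0\otimes\Kb\to H_0$ with $G_0$ over $\mathbb F_q$, and adjust the $e_i$ so that $G_0^\sigma=G_0$. Write $y=y'+j^\sigma(y_0)$, with $y'\in G^\sigma(\bk)$ and $y_0\in G_0(\Omega)$.

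The point $y'$ has height zero. So, modulo the directions killed by $P$, the data $u$ and $u_v$ are limits of vectors in the image of $j$. Projecting orthogonally, we may assume that $u=j(u^0)$ with $u^0\in A_0(K)\otimes\R$, and that $u_v=j(u_v^0)$. Here $A_0$ is the abelian quotient of $G_0$. Since $\int\lambda_w\,dw=0$ on a constant group, we may also assume that $\sum_vu_v^0=0$.

Let $S$ be a nonempty finite set of places containing the support of $(u_v^0)$. Let $J$ be the generalized Jacobian of $\mathfrak B$ with reduced modulus $S$, and let $\zeta\in J(K)$ be the point given by an Abel--Jacobi map. The characters of the torus of $J$ are the divisors of degree zero on $S$. So there is a real linear map $\ell$ with $\ell(\lambda_v(\zeta))=u_v^0$ for all $v$. There is also $\psi\in\Hom(\mathrm{Jac}\,\mathfrak B,A_0)_\R$ with $\psi(\pi\zeta)=u^0$ modulo points of height zero.

The class
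$$\widetilde P=\sum_\chi M_{\chi j(\mathrm{pr}_1-\ell\,\mathrm{pr}_2)}+(j\iota\,\mathrm{pr}_1-j\psi\,\mathrm{pr}_2)^*P_A$$
on $G_0\times J$ has height zero at $(y_0,\zeta)$. It restricts to $(j^*P)^\sigma$ on $G_0$. Put $\widetilde H=H(y_0,\zeta)$, and write the identity component of $\widetilde H\cap G_0$ as $H^\sigma$. As in Step 1, Theorem \ref{theo_large} gives
$$\nu_{jH}(P)\le\nu_{\widetilde H}(\widetilde P)<1+\fib_{Z(x)}(jH).$$
Hence $H=0$. The Abel--Jacobi curve generates $J$, so $\widetilde H\to J$ is an isogeny.

Consequently, there are $n\ge1$ and a homomorphism $\phi:J\to G_0\otimes k$ such that $ny_0-\phi(\zeta)\in G_0(\bk)$. Choose $\gamma\in G_0(\Kb)$ with $n\gamma=\phi(\zeta)$. Then $y-j^\sigma(\gamma)$ is a $\bk$-point, and $\gamma\notin G_0(k)$ because $\hh(y)>0$. The smallest $\bk$-subvariety through $y$ is the translate of $j^\sigma(C)$ by this $\bk$-point. Apply $\sigma^{-1}$.
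\end{proof}

\section{Proof of the main theorems}\label{sec_proof}
\subsection{An auxiliary lemma}
\begin{lemm}\label{lemm_limit}
Suppose that $x_i\in\gamma_i+H_i+z_i$, where $\gamma_i\in\Gamma$, the subgroups $H_i$ have codimension at least $c$, and $\hh(z_i)=o(1+\hh(x_i))$. Then $x$ is $\bH$-convergent for a real subgroup $\bH$ such that
$$\nu_H(P_\bH)\ge c-\dim G/H\quad\text{for all subgroups }H.$$
If $\Gamma$ is torsion, we may take $u=0$ and $u_v=0$. If all $H_i$ are zero, then $\bH=0$.
\end{lemm}
\begin{proof}
The subspaces $V_i$ and the symmetric idempotents $\rho_i$ attached to the $H_i$ vary in compact sets. Let $\bH$ be their limit. Condition \eqref{eq_compat} is a closed condition in a fixed finite-dimensional space, so $\bH$ is a real subgroup. Its dimension is at most $g-c$, and the inequality follows from \eqref{eq_rank}.

Enlarge $K$ so that $\End(A)$ and generators of $\Gamma\otimes\Q$ are defined over it. We have $h_{P_{H_i}}(x_i-\gamma_i)\le C\hh(z_i)=o(p^{e_i})$. So the vectors $p^{-e_i/2}(1-\rho_i)\pi\gamma_i$ have bounded height. By the Lang--N\'eron theorem, $A(K)\otimes\R$ is finite-dimensional modulo vectors of height zero. Hence they converge to some $u$.

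The functions $w\mapsto\lambda_w(\gamma_i)$ depend only on $w|K$ and have support in a fixed finite set. Their projections to $V_i^\perp$, divided by $p^{e_i}$, are bounded, and so they converge to some $(u_v)$. These limits have the required property.
\end{proof}

In both proofs below, $I$ is the set of pairs $i=(X',\epsilon)$, where $X'\subsetneq X$ is closed and $\epsilon>0$. We choose an ultrafilter along which $X'$ grows and $\epsilon\to0$. For each $i$, we choose a point $x_i\notin X'$ in the dense set given by the hypothesis for $\epsilon$. Then $x$ is a generic point of $X$.

\subsection{Proof of Theorem \ref{theo_main}}
Take $\bH$ from Lemma \ref{lemm_limit}, and put $P=P_\bH$.

Suppose first that $\Gamma$ is torsion. If $\hh(x)<\infty$, take $H=H(x)$. Theorem \ref{theo_bounded} gives $\fib_X(H)\ge\nu_H(P)$. The variety $X/H$ has dense small points, so it is special by \textbf{(GBC)}. If $\hh(x)=\infty$, define $H$ by $H^\sigma=H(x^\sigma)$. Then $Z(x)$ lies in a coset of $H$. Theorem \ref{theo_large} and \eqref{eq_fib} give
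$$\nu_H(P)<\dim Z(x)\le\fib_X(H).$$
This proves the last assertion of the theorem.

Now let $\Gamma$ be arbitrary. If some $H$ satisfies $\fib_X(H)\ge\max(1,\nu_H(P))$, then (i) holds. Assume that no $H$ does.

Let $H^0$ be the largest subgroup contained in $\bH$. Then $\fib_X(H^0)=0$ and $\dim G/H^0\ge c$. The coordinates of $x$ are algebraic over $\Kb(x\bmod H^0)$. So passing to $G/H^0$ changes $1+\hh(x_i)$ by a bounded factor, and the image of $x$ is convergent for the image of $\bH$. We may therefore assume that $H^0=0$. Then
\begin{equation}\label{eq_nondeg}
\nu_H(P)>\fib_X(H)\quad\text{for every nonzero subgroup }H.
\end{equation}
We shall prove (ii) or (iii) with $H=0$.

\emph{The case $\hh(x)<\infty$.} Take independent copies $x_0,\dots,x_m$ of $x$, with $m>\dim X$. The point $\tilde x=\delta_m(x_0,\dots,x_m)$ is generic on $X_m$. By $\bH$-convergence, its height for the real subgroup $\bH^m$ is zero.

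Put $H_1=H(x_1-x_0)$. We claim that $H(\tilde x)=H_1^m$. The inclusion $\subset$ is clear. For the converse, insert a new independent copy $x_l'$ next to $x_l$, where $l\ge1$. Replacing $x_l$ by $x_l'$ does not change $H(\tilde x)$. Subtracting the two points, we see that $H(\tilde x)$ contains $H_1$ in the $l$-th factor.

Theorem \ref{theo_bounded} now gives
$$m\,\nu_{H_1}(P)\le\fib_{X_m}(H_1^m)\le\dim X+m\fib_X(H_1).$$
By \eqref{eq_nondeg}, $H_1=0$. Thus $X_m$ has dense small points for all large $m$. Apply Lemma \ref{lemm_FZ}(1) to $X/\Stab(X)$. Since being special is invariant under isogenies \cite[\S3.3]{LY}, we obtain (ii).

\emph{The case $\hh(x)=\infty$.} By \eqref{eq_fib} and \eqref{eq_nondeg}, Proposition \ref{prop_orbit} applies. So $X_\Omega$ contains a translate of $j(C^{\sigma^{-1}})$ passing through $x$. The curve $C^{\sigma^{-1}}$ is defined over $\sigma^{-1}(k)$. As in Step 1 of that proposition, this field is algebraically independent of $\Kb$ over $\Fb$.

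Spread the curve out to a family $(C_s)$ over an $\Fb$-variety $S$, of which it is the generic member. Consider the triples $(s,a,x')$ with $x'\in a+j(C_s)\subset X$. By the independence, the smallest $\Kb$-variety containing our triple dominates both $S_{\Kb}$ and $X$. Its points over $S(\Fb)$ are dense, and this gives (iii).\qed

\subsection{Proof of Theorem \ref{theo_MLB}}
The implication (b)$\Rightarrow$(a) follows from \textbf{(GBC)}. For the converse, we may pass to $G/\Stab(X)$, by \cite[\S3.3]{LY}. So assume that $X$ has trivial stabilizer. Since $x$ is generic,
\begin{equation}\label{eq_nocoset}
x+H\not\subset X_\Omega\quad\text{for every nonzero subgroup }H.
\end{equation}

\emph{Step 1: removing Frobenius orbits.} We construct points $x^{(m)}$ and subvarieties $W^{(m)}\subset G_\Omega$ of the form
$$x_i^{(m)}=x_i-\sum_{l=1}^mj_l(F^{e_{l,i}}\gamma_l),\qquad W_i^{(m)}=\overline{\sum_{l=1}^mj_l(F^{e_{l,i}}C_l)},$$
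with $\lim e_{l,i}=\infty$, such that
$$\dim W^{(m)}=m,\qquad x\in x^{(m)}+W^{(m)}\subset X_\Omega.$$
We start with $x^{(0)}=x$ and $W^{(0)}=0$.

Frobenius endomorphisms are integral over $\Z$. So $\Gamma$ and the points $j_l(F^{e_{l,i}}\gamma_l)$ lie in a division group of finite rank, and $x_i^{(m)}$ differs from a point of this group by a point of height $o(1)$. By Lemma \ref{lemm_limit}, $x^{(m)}$ is convergent for $\bH=0$.

Suppose that $\hh(x^{(m)})=\infty$. The closed set $\{a\mid a+W^{(m)}\subset X_\Omega\}$ is defined by elements of finite height, since the curves $F^{e_{l,i}}C_l$ are defined over $k$. It therefore contains $Z(x^{(m)})$. By \eqref{eq_nocoset}, $\fib_{Z(x^{(m)})}(H)<\dim H$ for all $H\ne0$. Proposition \ref{prop_orbit} now supplies $j_{m+1}$, $\gamma_{m+1}$ and $C_{m+1}$, and the required inclusions hold.

If $\dim W^{(m+1)}=m$, then $W^{(m)}$ is stable under the differences of points of a curve. It is then stable under a nonzero subgroup, which contradicts \eqref{eq_nocoset}. So the dimension grows, and the construction stops at some $m\le\dim X$ with $\hh(x^{(m)})<\infty$.

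\emph{Step 2: $X$ is a translate of a constant subvariety.} Points of height zero are dense in $W_i^{(m)}$. The variety $x_i^{(m)}+W_i^{(m)}$ contains $x_i$, so it is not contained in the closed set $X'$ belonging to the index $i$. Hence we can add a point of height zero to $x_i^{(m)}$ and obtain $x_i'\in X\setminus X'$.

The point $x'$ is generic, has finite height, and is convergent for $\bH=0$. Thus $\lim_i\lim_{i'}\hh(x'_{i'}-x'_i)=0$, which implies $\lim\ess(X-x_i')=0$. By Lemma \ref{lemm_FZ}, there is $a\in G(\Kb)$ such that $X-a$ is constant and $\hh(x'-a)=0$. It follows that
\begin{equation}\label{eq_sum}
a+\sum_{l=1}^mj_l(F^{e_{l,i}}\gamma_l)
\end{equation}
differs from a point of $\Gamma$ by a point of height $o(1)$.

\emph{Step 3: locating $a$.} We use the unit equation to separate the Frobenius orbits, in the spirit of \cite{Gh}. Let $\Lambda$ be a finitely generated group containing $a$, the Frobenius orbits of the $\gamma_l$ mapped by the $j_l$, and generators of $\Gamma\otimes\Q$. The function $h_M+(\hh_N\circ\pi)^{1/2}$ defines a seminorm on $\Lambda\otimes\R$. Its kernel is a rational subspace, by \cite[Theorem 9.15]{Con} and because the $\lambda_w$ take rational values.

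Suppose that $a$ is not the sum of a point of $\Gamma$ and a point of height zero. Then there is a linear form $\ell:\Lambda\to\Z$ which kills $\Gamma\otimes\Q$ and this kernel, and has $\ell(a)\ne0$. It is bounded by a multiple of the seminorm. So its value on \eqref{eq_sum} is an integer tending to zero, and it vanishes for almost all $i$.

Frobenius endomorphisms are semisimple, and their eigenvalues have absolute value greater than $1$. We thus obtain
$$\ell(a)+\sum_{l,\alpha}c_{l,\alpha}\alpha^{n_{l,i}}=0$$
for almost all $i$, with fixed nonzero algebraic numbers $c_{l,\alpha}$ and $\alpha$, where $|\alpha|>1$ and $\lim n_{l,i}=\infty$.

In a finitely generated subgroup of $\overline\Q^\times$, the equation $u_1+\dots+u_b=1$ has only finitely many solutions without vanishing subsums \cite{Ev84}. Divide our equation by $-\ell(a)$, and take a minimal subsum equal to $1$. Its terms then lie in a finite set, although their absolute values tend to infinity. This is a contradiction.

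Hence $\hh(a-\gamma)=0$ for some $\gamma\in\Gamma$. The variety $X-\gamma$ has a dense set of points of height zero, so it is special by \textbf{(GBC)}.\qed

\section{Appendix A}
\begin{proof}[Proof of Proposition \ref{prop_std}]
A semipositive adelic line bundle with ample generic fibre is a uniform limit of relatively ample $\Q$-line bundles on projective models over $\mathfrak B$. Suppose that its height is at least $-C$ everywhere. Then a close enough approximation becomes ample after adding $C+\epsilon/2$ times a fibre. The global sections of its large multiples give (1).

For (2), apply asymptotic Riemann--Roch to the closure of $Z$ in a model. The direct image of the $n$-th multiple has slope $nh_E(Z)+o(n)$, up to the approximation error. Riemann--Roch on $\mathfrak B$ then gives the section.

Assertion (3) is Zhang's inequality \cite[Proposition 4.3]{Gu} for the nef bundle $\overline E$. It also follows from (1) and the fundamental inequality of \cite[\S2.2]{LY}.

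For (4), recall Siu's criterion \cite[Theorem 2.2.15]{La}: for nef classes $\mathcal A,\mathcal B$ on a projective variety of dimension $d+1$, the class $\mathcal A-\mathcal B$ is big if $\mathcal A^{d+1}>(d+1)\mathcal A^d\mathcal B$. Apply it to nef model approximations of $\overline E+a\cdot(\text{fibre})$ and $\overline E'$. The inequality holds as soon as $a\Delta>\overline E^d\overline E'\cdot Z$.

For (5), approximate the norms and enlarge $K$, so that $U$ is a vector bundle on $\mathfrak B$. Suppose that every line in $U$ has height at least $a$. Then $\mathcal O(1)$ minus $a$ times a fibre is nef on the bundle of lines. Its top self-intersection, which equals $-\deg U-a\dim U$, is therefore nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cauchy}]
The homomorphism $\lambda_w$ vanishes on the bounded group $\mathcal U_w$. So the canonical section of $M_\chi$ has constant norm on its cosets.

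Now take a symmetric line bundle on $A$, and enlarge $K$ so that $A$ is semistable and $y$ is rational. A power of the bundle has a cubical extension to the N\'eron model, and this extension induces the canonical metric \cite[Chapters II and III]{MB}. The bundle itself is trivial on the residue polydisc of $\pi(y)$. An invertible analytic function on an open polydisc has constant absolute value. So any frame has constant norm there.

The second assertion is Cauchy's inequality. For almost all $w$, the functions $u_1,\dots,u_g$ are coordinates on $\mathcal U_w$. At the remaining places, choose $r_w$ so that the inverse of $(u_1,\dots,u_g)$ maps the open polydisc of radius $r_w$ into $\mathcal U_w$, and use Schwarz's lemma.
\end{proof}

\section{Appendix B}
We deduce Theorems \ref{theo_main} and \ref{theo_MLB} for $\dim\mathfrak B\ge2$ from the case of curves. We may assume that $\mathcal H$ is very ample. Let $k_1$ be an algebraic closure of the function field of $|\mathcal H|^{\dim\mathfrak B-1}$. Let $K_1$ be the function field of the generic complete intersection curve over $k_1$, and fix an embedding $\Kb\subset\overline{K_1}$.

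By Bertini's theorem, the Weil height over $\Kb$ is the restriction of the Weil height over $\overline{K_1}$. This reduction is also used in \cite{XY,Liu}. So the canonical heights of points agree, and the hypotheses of both theorems remain valid over $K_1$.

Through Chow forms and Tate's limit, the canonical intersection numbers of a subvariety $Z\subset G_{\Kb}$ also agree. Put $d=\dim Z$ and $b=\dim\pi(Z)$. By \cite[Lemma 5.1]{LY}, $Z$ has dense small points if and only if
$$\overline M^{\,d+1-b}\,\pi^*\overline N^{\,b}\cdot\overline Z=0\qquad\text{and}\qquad\overline N^{\,b+1}\cdot\overline{\pi(Z)}=0.$$
Hence $Z$ has dense small points over $K$ if and only if it does over $K_1$. By \textbf{(GBC)}, the same holds for being special. All subgroups are defined over $\Kb$. This proves Theorem \ref{theo_MLB} and the last assertion of Theorem \ref{theo_main}, and it settles alternative (i).

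Suppose that (ii) holds over $K_1$. Then each $(X/H)_m$ has dense small points over $K_1$, and hence over $K$. The proof of Lemma \ref{lemm_FZ}(1) uses only \textbf{(GBC)}, so it gives (ii) over $K$.

Finally, in (iii) the homomorphism $j$ is defined over $\Kb$. For each curve $C$, the points $a$ with $a+j(C)\subset X/H$ form a closed subset defined over $\Kb$. So (iii) descends as well.

\end{document}
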